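# Best-fitting hexagonal patterns in large finite domains

Claude

*Autonomous unpublished manuscript*

## Abstract

A periodic box of rational aspect ratio admits no regular hexagonal pattern. This paper determines the size of the unavoidable distortion and its effect on the dynamics. In a box of size $L$, the least detuning $d(L)$ of a resonant triad from the preferred wavenumber always lies between constant multiples of $L^{-2}$ and $L^{-6/5}$. For most $L$ its order is shown to be $L^{-4/3}(\log L)^{1/6}$.

In the Swift–Hohenberg equation, the weakest quadratic term that sustains a pattern below onset has the same order as $d(L)$. The three-mode amplitude equations give this threshold to about 6%. If the quadratic coefficient is at least $5d(L)$ but small compared with $1/L$, every energy minimiser just below onset is asymptotically a single hexagonal pattern. These statements are proved for the full partial differential equation.

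## 1 Introduction

Hexagons are the usual first pattern in systems without up–down symmetry, such as non-Boussinesq or surface-tension-driven convection. They arise from the quadratic interaction of three Fourier modes whose wavevectors have the preferred length and sum to zero. In an unbounded layer such triads always exist. In a finite box the wavevectors lie on a lattice, and the pattern must be built from whichever triads are available.

Matthews [1] showed that no triad is equilateral in a box of rational aspect ratio. He also obtained bifurcation diagrams for irregular hexagons from three-mode amplitude equations, extending the work of Malomed, Nepomnyashchy and Nuz [2]. The small parameter in that analysis is the detuning of the triad. It was noted in [1] that individual wavenumbers are about $L^{-2}$ apart, but the detuning of a whole triad was not estimated, and competition between triads was left to simulation. Later analyses treat distorted hexagons on a prescribed lattice [3], or a fixed box with two critical modes [4].

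Nearly regular lattices in a periodic square also occur in particle problems. Connelly et al. [5] constructed dense disc packings from continued fractions. Muratov and Simon [6] recently proved that, for infinitely many particle numbers, the Coulomb minimisers in a square box are asymptotically slightly strained triangular lattices. In these problems the number of cells is given and the spacing adapts. In pattern formation the spacing is prescribed, so size and shape must be matched together. The resulting mismatch does not appear to have been determined.

Section 2 bounds the mismatch in every box and finds its order in a typical box. Section 3 shows that it sets the threshold for patterns in the Swift–Hohenberg equation, and that a single triad is selected. Throughout, $f\lesssim g$ means $f=O(g)$, and $f\asymp g$ means $f\lesssim g\lesssim f$.

## 2 Geometry of the best-fitting hexagons

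This section concerns a periodic box with sides $l_1L$ and $l_2L$, where $l_1,l_2$ are fixed positive integers. The preferred wavenumber is 1, and the detuning of a wavevector is $\mu(\mathbf k)=\big||\mathbf k|^2-1\big|$. A *triad* $T$ consists of three wavevectors of the box with $\mathbf k_1+\mathbf k_2+\mathbf k_3=0$. Writing $\mu_j=\mu(\mathbf k_j)$, define

$$
\Delta(T)^2=\tfrac13(\mu_1^2+\mu_2^2+\mu_3^2),\qquad d(L)=\min_T\Delta(T).
$$

The wavevector lattice contains that of the square of side $L$, and is contained in that of the square of side $l_1l_2L$. Hence $d(L)$ lies between its values for these two squares. All the orders of magnitude below therefore follow from the square case, which is assumed for the rest of the section.

### 2.1 Bounds for every box

Let $\varepsilon=2+\sqrt3$ and $Y=3L^2/4\pi^2$.

**Result 1.** *For $L\ge2\pi$,*

$$
\frac{4\sqrt2\,\pi^2}{3L^2}\le d(L)\lesssim L^{-6/5}. \tag{1}
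$$

*Equality holds on the left exactly when $Y=\varepsilon^n+\varepsilon^{-n}$ for an integer $n\ge1$.*

The lower bound is an elementary quantitative form of the obstruction in [1], and is of the same type as the approximations used in [5]. The upper bound improves on the $O(1/L)$ obtained by rounding a regular triad to the lattice.

Write the wavevectors as complex numbers $2\pi z_j/L$, with $z_j=m_j+in_j$. Let $\omega=e^{2\pi i/3}$ and $\zeta=e^{i\pi/6}$, and put

$$
\alpha=z_1-\omega z_2,\qquad \alpha^*=z_1-\bar\omega z_2 .
$$

As the triad varies, $\alpha$ runs through the ring $\mathbb Z[\zeta]$. The star is the automorphism that fixes $i$ and reverses the sign of $\sqrt3$. Thus $\beta=|\alpha|^2$ and $\beta^*=|\alpha^*|^2$ are conjugate elements of $\mathcal O=\mathbb Z[\sqrt3]$. Both rings are principal ideal domains.

Solving for the $z_j$ gives $z_j=i(\omega^{j+1}\alpha-\bar\omega^{j+1}\alpha^*)/\sqrt3$. So, for some angle $\phi$,

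$$
3|z_j|^2=\beta+\beta^*-2\sqrt{\beta\beta^*}\,\cos(\phi+4\pi j/3).
$$

Since $Y\mu_j=\big|3|z_j|^2-Y\big|$, averaging the squares gives the identity

$$
Y^2\Delta(T)^2=(\beta+\beta^*-Y)^2+2\beta\beta^*. \tag{2}
$$

Let $\mathcal B=\{|\alpha|^2:0\ne\alpha\in\mathbb Z[\zeta]\}$. Its elements are totally positive, meaning that $\beta>0$ and $\beta^*>0$. The totally positive units of $\mathcal O$ are the powers of $\varepsilon=|1+\zeta|^2$. Hence $\mathcal B$ contains them and is invariant under multiplication by them.

For $\beta\in\mathcal B$ the product $\beta\beta^*$ is a positive integer, equal to 1 only for units. The zero triad has $\Delta=1$. The lower bound in (1) and its equality cases now follow from (2). By the cell-counting formula of [1], the number of hexagons is $|m_1n_2-m_2n_1|=|\beta-\beta^*|/\sqrt{12}$. The optimal patterns therefore have $1,4,15,56,209,\dots$ cells.

Two further facts are needed. The first is a lattice point count. Regard $\gamma\in\mathcal O$ as the point $(\gamma,\gamma^*)$, and let $|\mathfrak d|$ denote the norm of an ideal $\mathfrak d$. In any axis-parallel rectangle of area $A$, each residue class modulo $\mathfrak d$ has

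$$
\frac{A}{\sqrt{12}\,|\mathfrak d|}+O\Big(1+\sqrt{A/|\mathfrak d|}\Big) \tag{3}
$$

points. Indeed, division by a generator of $\mathfrak d$ and a suitable power of $\varepsilon$ reduces the count to that of a translate of $\mathcal O$ in a rectangle of area $A/|\mathfrak d|$ and bounded aspect ratio.

The second is a rescaling. Let $x=Y\varepsilon^{-n}$ with $n\ge0$. Suppose that $\gamma\in\mathcal B$ satisfies $\gamma^*\le2$ and $|\gamma-x|\le h$, where $1\le h\le x$. Taking $\beta=\varepsilon^n\gamma$ in (2) gives

$$
Yd(L)\lesssim\varepsilon^nh+\sqrt x. \tag{4}
$$

The upper bound in (1) now follows from the greedy argument of Bambah and Chowla [7]. By (3), there is a constant $C$ such that every interval of length $C$ contains some $\xi\in\mathcal O$ with $|\xi^*|\le1$. For large $x$, choose such a $\xi_1$ in $[\sqrt x-C,\sqrt x]$, and then such a $\xi_2$ within $C$ of $(x-\xi_1^2)^{1/2}$. The element $\gamma=|\xi_1+i\xi_2|^2$ of $\mathcal B$ has $\gamma^*\le2$ and $|\gamma-x|\lesssim x^{1/4}$. With $\varepsilon^n\asymp Y^{1/5}$, (4) gives $d\lesssim Y^{-3/5}\asymp L^{-6/5}$.

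### 2.2 The typical box

Neither bound in (1) describes a typical box.

**Result 2.** *Let $\psi=\psi(L_0)\to\infty$ arbitrarily slowly as $L_0\to\infty$. For all $L\in[L_0,2L_0]$ outside a set of measure $o(L_0)$,*

$$
\psi^{-1}\le\frac{d(L)}{L^{-4/3}(\log L)^{1/6}}\le\psi. \tag{5}
$$

It suffices to work with $Y\in[Y_0,2Y_0]$, to assume $\psi\le(\log Y_0)^{1/4}$, and to ignore constant factors.

For the lower bound, let $\rho(n)$ count the ideals of $\mathcal O$ of norm $n$ that have a generator in $\mathcal B$. These ideals are the relative norms of ideals of $\mathbb Z[\zeta]$. Hence $\rho$ is multiplicative, is bounded by the divisor function, and vanishes at primes $p\not\equiv1\pmod{12}$. The standard upper bound for such functions [8] gives

$$
\sum_{n\le R}\rho(n)\lesssim\frac R{\log R}\exp\sum_{p\le R}\frac{\rho(p)}p\lesssim\frac R{\sqrt{\log R}}. \tag{6}
$$

Put $H=\psi^{-1}Y_0^{1/3}(\log Y_0)^{1/6}$ and suppose that $Yd\le H$. By (2), some $\beta\in\mathcal B$ has $\beta\beta^*\le H^2$ and $|\beta+\beta^*-Y|\le H$. As $\mathcal B$ is closed under conjugation, it may be assumed that $\beta\ge\beta^*$, so that $\beta\in[Y_0/3,3Y_0]$.

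An ideal has at most two totally positive generators in this range, since $\varepsilon^2>9$. By (6) there are $O(H^2/\sqrt{\log Y_0})$ possible $\beta$, and each accounts for an interval of $Y$ of length $2H$. The total measure is $O(\psi^{-3}Y_0)$, as required.

The upper bound rests on the following lemma.

**Lemma 1.** *Let $X\to\infty$, with $h\le\log X$ and $h/\sqrt{\log X}\to\infty$. For all $x\in[X,2X]$ outside a set of measure $o(X)$, the set*

$$
\Omega(x)=\{\gamma\in\mathcal O:\ x<\gamma\le x+h,\ 1<\gamma^*\le2\}
$$

*contains an element of $\mathcal B$.*

To apply it, take $h=\psi\sqrt{\log Y_0}$, $\varepsilon^n\asymp Y_0^{1/3}h^{-2/3}$ and $X=Y_0\varepsilon^{-n}$. For all $Y$ outside a set of measure $o(Y_0)$, (4) gives $Yd\lesssim(Y_0h)^{1/3}$. This is the upper bound in (5).

### 2.3 Norms in short intervals

For ordinary sums of two squares, the analogue of Lemma 1 is due to Hooley [9]. Matomäki and Radziwiłł [10] extended it to the integer values of norm forms. Those theorems would locate only the product $\gamma\gamma^*$, whereas here the two factors must be located separately. The proof below uses Iwaniec's half-dimensional sieve, including his device of subtracting the survivors with two large prime factors [11]. It is combined with a variance calculation in the spirit of Friedlander [12].

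Call a rational prime *bad* if it is 2, 3 or congruent to 11 modulo 12. Above each bad $p\ge11$ there are two prime ideals of $\mathcal O$ of norm $p$. Above each of 2 and 3 there is one, of norm 2 and 3 respectively. For totally positive $\gamma$ the following hold.

(a) If $\gamma\gamma^*$ has no bad prime factor, then $\gamma\in\mathcal B$. This is because each prime ideal dividing $\gamma$ splits in $\mathbb Z[\zeta]$ and so has a generator in $\mathcal B$, as do the totally positive units.

(b) If $\gamma\gamma^*$ is prime to 6, it has an even number of bad prime factors, counted with multiplicity. This is because $\gamma\gamma^*=m^2-3n^2\equiv1\pmod{12}$, while primes congruent to 5 or 7 are inert in $\mathcal O$ and occur to even powers.

**The weights.** Fix $0<\eta<1/10$ and a large number $u$, to be chosen in terms of $\eta$. Set

$$
D=X^{1/2-\eta},\qquad Z=X^{1/2-2\eta},\qquad Q=X^{\eta/4},\qquad y=Q^{1/u}.
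$$

Implied constants are absolute unless marked $\eta$, and $X$ is large in terms of $\eta$.

Let $\mathcal P$ be the set of bad primes in $[y,Z)$. By Mertens' theorem for progressions, the density $2/p$ on $\mathcal P$ has sieve dimension $1/2$. The half-dimensional sieve ([11]; [13], Chapters 11 and 14) supplies weights $|\lambda_n|\le1$, supported on products $n\le D$ of distinct primes of $\mathcal P$, with two properties. The sum $\sum_{n\mid m}\lambda_n$ is at most 1 if $m$ has no factor in $\mathcal P$, and at most 0 otherwise. Also

$$
G:=\sum_{\mathfrak d}\frac{\lambda_{|\mathfrak d|}}{|\mathfrak d|}\ge\big(f(\sigma)-o(1)\big)\prod_{p\in\mathcal P}\Big(1-\frac2p\Big),\qquad
f(\sigma)=\frac{c_0}{\sqrt\sigma}\int_1^\sigma\frac{dt}{\sqrt{t(t-1)}}.
$$

Here $c_0>0$ is absolute and $\sigma=\log D/\log Z\in[1+2\eta,4/3]$, so $f(\sigma)\gtrsim\sqrt\eta$.

Let $G_1=\prod_{p\in\mathcal P}(1+2/p)$, which bounds $\sum|\lambda_{|\mathfrak d|}|/|\mathfrak d|$. Let $V=\prod(1-1/|\mathfrak p|)$, taken over the prime ideals above bad primes less than $y$. Mertens' theorem gives

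$$
V\asymp(\log y)^{-1/2},\qquad VG\gtrsim(\eta/\log X)^{1/2},\qquad G_1/G\lesssim u\eta^{-3/2}. \tag{7}
$$

Let $\chi(\gamma)$ be 1 if $\gamma\gamma^*$ has no bad prime factor below $y$, and 0 otherwise. Define

$$
W(\gamma)=\chi(\gamma)\sum_{\mathfrak d\mid\gamma}\lambda_{|\mathfrak d|},\qquad
S(x)=\sum_{\gamma\in\Omega(x)}W(\gamma),\qquad \bar S=\frac{hVG}{\sqrt{12}}.
$$

All the $\gamma$ that occur have norm at most $5X$, and hence $O_\eta(1)$ prime factors of norm at least $y$. Therefore $W=O_\eta(\chi)$.

**The variance.** Let $0\ne\kappa\in\mathcal O$ with $|\kappa|<h$ and $|\kappa^*|<1$. Consider the sum of $W(\gamma)W(\gamma+\kappa)$ over $X<\gamma\le2X$, with both $\gamma^*$ and $\gamma^*+\kappa^*$ in $(1,2]$. This is a rectangle of area $A=X(1-|\kappa^*|)$.

Expand the weights into conditions $\mathfrak d_1\mid\gamma$ and $\mathfrak d_2\mid\gamma+\kappa$. Only coprime pairs contribute, since $|\kappa\kappa^*|<h<y$. Such a pair fixes one class modulo $\mathfrak d_1\mathfrak d_2$, and this class has to be sifted by the bad primes below $y$.

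For a squarefree product $q$ of these primes, the condition that $q$ divide the norm of $\gamma(\gamma+\kappa)$ selects $g(q)q^2$ classes modulo $q\mathcal O$. Here $g$ is multiplicative, $g(p)\le4/p$, and

$$
\prod_p(1-g(p))=V_\kappa:=\prod_{\mathfrak p}\Big(1-\frac{\nu_{\mathfrak p}}{|\mathfrak p|}\Big),
$$

where $\nu_{\mathfrak p}=1$ if $\mathfrak p\mid\kappa$ and $\nu_{\mathfrak p}=2$ otherwise. If $g(2)=1$, both $V_\kappa$ and the sum vanish. Otherwise every $g(p)$ is at most $2/3$, and the sieve has bounded dimension uniformly in $\kappa$.

The fundamental lemma of the sieve ([13], Chapter 6) then gives the sifted count as its expected value times $1+O(e^{-u})$, with an error bounded by the sum of the remainders for $q\le Q$. By (3), each remainder is $O(q^2\sqrt{X/|\mathfrak d_1\mathfrak d_2|})$. The count is therefore

$$
\frac{AV_\kappa}{\sqrt{12}\,|\mathfrak d_1\mathfrak d_2|}\big(1+O(e^{-u})\big)+O\Big(Q^3\sqrt{X/|\mathfrak d_1\mathfrak d_2|}\Big).
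$$

Now sum over $\mathfrak d_1$ and $\mathfrak d_2$. The last errors total $O(Q^3D\sqrt X)$, and restoring the non-coprime pairs changes $G^2$ by $O(G_1^2/y)$. Thus

$$
\sum_\gamma W(\gamma)W(\gamma+\kappa)=\frac{X(1-|\kappa^*|)V_\kappa}{\sqrt{12}}\big(G^2+O(e^{-u}G_1^2)\big)+O(X^{1-\eta/4}). \tag{8}
$$

The same argument with a single factor gives

$$
\sum_\gamma W(\gamma)=\frac{XV}{\sqrt{12}}\big(G+O(e^{-u}G_1)\big)+O(X^{1-\eta/4}),\qquad
\sum_\gamma W(\gamma)^2\lesssim_\eta XV. \tag{9}
$$

To average $V_\kappa$, expand the product

$$
\frac{V_\kappa}{V^2}=\prod_{\mathfrak p}\Big(1+\frac{|\mathfrak p|\,1_{\mathfrak p\mid\kappa}-1}{(|\mathfrak p|-1)^2}\Big)=\sum_{\mathfrak e\mid\kappa}c_{\mathfrak e}.
$$

The coefficients satisfy $c_{\mathfrak e}\ge0$, $\sum c_{\mathfrak e}/|\mathfrak e|=1$ and $\sum c_{\mathfrak e}|\mathfrak e|^{-1/2}=O(1)$. For every ideal $\mathfrak e$,

$$
\sum_{0\ne\kappa\in\mathfrak e}(h-|\kappa|)_+(1-|\kappa^*|)_+=\frac{h^2}{\sqrt{12}\,|\mathfrak e|}+O\big(h^{3/2}|\mathfrak e|^{-1/2}\big).
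$$

For $|\mathfrak e|\le h$ this follows from (3), on writing the weight as an integral of indicators of rectangles. For $|\mathfrak e|>h$ the sum is empty and the error term absorbs the main term. Hence

$$
\sum_{\kappa\ne0}(h-|\kappa|)_+(1-|\kappa^*|)_+V_\kappa=V^2\Big(\frac{h^2}{\sqrt{12}}+O(h^{3/2})\Big). \tag{10}
$$

In $\int_X^{2X}S^2\,dx$, the pair $\gamma,\gamma+\kappa$ has weight $(h-|\kappa|)_+$, apart from end effects of total size $O_\eta(h^3)$. In $\int_X^{2X}S\,dx$, each $\gamma$ similarly has weight $h$. The terms with $\kappa=0$ contribute $O_\eta(hVX)$, which is $o(\bar S^2X)$ because $hV\to\infty$. Equations (7)–(10) now give

$$
\frac1X\int_X^{2X}(S-\bar S)^2\,dx\lesssim\big(e^{-u}u^2\eta^{-3}+o(1)\big)\bar S^2.
$$

Choose $u$ so that $e^{-u}u^2\eta^{-3}\le\eta$. Then, outside a set of $x$ of measure $O(\eta X)$,

$$
S(x)\ge\bar S/2\gtrsim h\sqrt{\eta/\log X}. \tag{11}
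$$

**The false survivors.** By (3), only $O(X/y)$ of the $\gamma$ are divisible by a rational prime $p\ge y$. Their total absolute weight in $S(x)$ is less than $\bar S/4$ outside a set of measure $o(X)$.

For any other $\gamma$, the ideals $\mathfrak d\mid\gamma$ carrying a weight correspond bijectively to their norms. So $W(\gamma)\le1$, and $W(\gamma)>0$ only if $\gamma\gamma^*$ has no bad prime factor below $Z$. Since $Z^4>5X$, facts (a) and (b) leave two possibilities. Either $\gamma\in\mathcal B$, or

$$
(\gamma)=\mathfrak p_1\mathfrak p_2\mathfrak m,\qquad Z\le|\mathfrak p_1|\le|\mathfrak p_2|,\qquad|\mathfrak m|\le5X^{4\eta},
$$

where the $\mathfrak p_i$ lie above bad primes and $|\mathfrak m|$ has no bad prime factor.

An ideal has at most one positive generator with $1<\gamma^*\le2$. Counting the choices of $\mathfrak p_2$ by Chebyshev's bound, the number of $\gamma$ of the second kind is

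$$
\lesssim\frac X{\log X}\sum_{\mathfrak m}\frac1{|\mathfrak m|}\sum_{Z\le p\le\sqrt{5X}}\frac1p
\lesssim\frac X{\log X}\,(\eta\log X)^{1/2}\,\eta .
$$

Each lies in $\Omega(x)$ for a set of $x$ of measure at most $h$. By Markov's inequality and (11), $\Omega(x)$ contains fewer than $\bar S/4$ of them outside a set of measure $O(\eta X)$.

Outside all these exceptional sets, the unwanted terms contribute less than $S(x)$, so $\Omega(x)$ meets $\mathcal B$. As $\eta$ is arbitrary, this proves Lemma 1 and Result 2.

## 3 Nonlinear dynamics in a large box

This section applies the geometry to the model used in [1], the Swift–Hohenberg equation with a quadratic term:

$$
\frac{\partial w}{\partial t}=rw-(1+\nabla^2)^2w+sw^2-w^3,\qquad s>0. \tag{12}
$$

Onset in the unbounded plane occurs at $r=0$. The box is periodic with fixed rational aspect ratio, and limits refer to $L\to\infty$. Result 1 shows that $d=o(1/L)$, which is essential below.

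Angle brackets denote the average over the box, and $\|w\|_p=\langle|w|^p\rangle^{1/p}$. Put $a=\|(1+\nabla^2)w\|_2$ and $b=\|w\|_2$. Equation (12) is the gradient flow of

$$
E(w)=\Lambda(w)-\frac s3\langle w^3\rangle+\frac14\langle w^4\rangle,\qquad\Lambda(w)=\tfrac12(a^2-rb^2).
$$

For a non-collinear triad, let $w_T=\sum_j2A_j\cos(\mathbf k_j\cdot\mathbf x+\phi_j)$, with $A_j\ge0$, be the part of $w$ carried by the $\pm\mathbf k_j$. Then

$$
\begin{gathered}
a_T^2=2\sum\mu_j^2A_j^2,\qquad b_T^2=2\sum A_j^2,\qquad\langle w_T^3\rangle=12A_1A_2A_3\cos(\phi_1+\phi_2+\phi_3),\\
\langle w_T^4\rangle=6\sum A_j^4+24\sum_{i<j}A_i^2A_j^2 .
\end{gathered}\tag{13}
$$

Restricting $E$ to such patterns gives the potential for the amplitude equations of [1].

### 3.1 Reduction to triads

In a large box no spectral gap separates one triad from the other modes, so a centre manifold reduction is not available. Two inequalities take its place.

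Let $\delta=o(1/L)$, and call a triad *close* if all its $\mu_j$ are less than $\delta$. Triads differing only in order or overall sign are identified. One member $\mathbf k$ of a close triad fixes the other two to within $O(\delta)$ of the rotations of $\mathbf k$ through $\pm2\pi/3$. The lattice spacing is of order $1/L$, so distinct close triads share no wavevector.

Fix $0<\theta<1$ and let $\mathcal T$ be the set of close triads with $b_T\ge\theta b$. It has at most $\theta^{-2}$ members.

**Lemma 2.** *For every nonzero $w$,*

$$
\Big|\langle w^3\rangle-\sum_{T\in\mathcal T}\langle w_T^3\rangle\Big|\lesssim(\delta^{-1}+L)\,ab^2+\theta b^2\min(b,a/d).
$$

To see this, write $\langle w^3\rangle$ as a sum over triads of products of Fourier coefficients $w_{\mathbf k}$. In a triad that is not close, let $\mathbf k$ be a member with the greatest detuning $\mu\ge\delta$.

Let $n(\mathbf k)$ count the $\mathbf k'$ for which both $\mu(\mathbf k')$ and $\mu(\mathbf k+\mathbf k')$ are at most $\mu$. For small $\mu$ these lie in two discs of radius $O(\mu)$, and otherwise they lie in a disc of area $\pi(1+\mu)$. In both cases $n(\mathbf k)\lesssim1+L^2\mu^2$. Two applications of the Cauchy–Schwarz inequality bound the contribution of these triads by

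$$
3a\Big(\sum_{\mu(\mathbf k)\ge\delta}\frac{n(\mathbf k)}{\mu(\mathbf k)^2}\sum_{\mathbf k'}|w_{\mathbf k'}|^2|w_{\mathbf k+\mathbf k'}|^2\Big)^{1/2}\lesssim(\delta^{-1}+L)\,ab^2 .
$$

Every close triad has some $\mu_j\ge d$, so (13) gives $|\langle w_T^3\rangle|\lesssim b_T^2\min(b_T,a_T/d)$. Summing over the disjoint triads with $b_T<\theta b$ gives the remaining term.

**Lemma 3.** *If $a=o(b/L)$, then*

$$
\sum_{T\in\mathcal T}\|w_T\|_4^2\le(1+o(1))\|w\|_4^2 .
$$

The proof first reduces $w$ to boundedly many modes by means of a Bochner–Fejér kernel. Let $\mathcal K$ be the set of wavevectors occurring in $\mathcal T$, and fix an integer $M$. Let $P$ be the set of sums $\sum_{\mathbf k\in\mathcal K}m_{\mathbf k}\mathbf k$ with integers $0\le m_{\mathbf k}<M$. The kernel

$$
F(\mathbf x)=|P|^{-1}\Big|\sum_{\mathbf q\in P}e^{i\mathbf q\cdot\mathbf x}\Big|^2
$$

is non-negative with mean 1. Its coefficient at $\mathbf k\in\mathcal K$ is $|P\cap(P+\mathbf k)|/|P|$. This is at least $1-1/M$, because $P$ is a union of progressions of length $M$ and step $\mathbf k$. The convolution $U=F*w$ therefore has boundedly many modes, satisfies $\|U\|_4\le\|w\|_4$, and retains at least a fraction $1-1/M$ of each amplitude in $\mathcal T$.

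Choose $\delta_1\ge\delta$ with $\delta_1=o(1/L)$ and $a/\delta_1=o(b)$. Delete from $U$ the modes with $\mu\ge\delta_1$. Each has amplitude $o(b)$, so now $\|U\|_4\le(1+o(1))\|w\|_4$.

It suffices to argue along a subsequence on which the remaining wavevectors converge to unit vectors. Group them by their limits $\mathbf e$, writing $U=\sum U_{\mathbf e}$ and $m_{\mathbf e}=\langle|U_{\mathbf e}|^2\rangle=m_{-\mathbf e}$. Four unit vectors sum to zero only if they form two opposite pairs. Hence, for large $L$,

$$
\langle U^4\rangle=3\sum_{\mathbf e}\langle|U_{\mathbf e}|^4\rangle+3\sum_{\mathbf e'\ne\pm\mathbf e}\langle|U_{\mathbf e}|^2|U_{\mathbf e'}|^2\rangle .
$$

A wavevector $\mathbf q=\mathbf k-\mathbf k'$ of $|U_{\mathbf e}|^2$ satisfies $\mathbf q\cdot(\mathbf k+\mathbf k')=O(\delta_1)$, with $\mathbf k+\mathbf k'\to2\mathbf e$. If it is also a wavevector of $|U_{\mathbf e'}|^2$, then $|\mathbf q|=O(\delta_1)=o(1/L)$, which forces $\mathbf q=0$. Each cross term therefore equals $m_{\mathbf e}m_{\mathbf e'}$. Since $\langle|U_{\mathbf e}|^4\rangle\ge m_{\mathbf e}^2$,

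$$
\langle U^4\rangle\ge\Phi(m):=3\Big(\sum m_{\mathbf e}\Big)^2-3\sum m_{\mathbf e}^2 .
$$

On non-negative vectors, $\sqrt\Phi$ is increasing in each component. It is also superadditive, by the reverse triangle inequality for a Lorentzian form. By (13), the value of $\Phi$ on the vector $m$ belonging to a single $w_T$ is $\langle w_T^4\rangle$. Thus $\|U\|_4^2\ge(1-1/M)^2\sum\|w_T\|_4^2$, and letting $M\to\infty$ proves the lemma.

### 3.2 The threshold for patterns below onset

Let $s_c(L)$ be the infimum of those $s$ for which (12) has a nonzero steady state at some $r<0$. For $\langle w^3\rangle>0$ define

$$
I(w)=\frac{2a\|w\|_4^2}{\langle w^3\rangle}.
$$

Let $s_0$ be the infimum of $I$ over all $w$. Let $s_3$ be its infimum over the three-mode patterns $w_T$, which depends only on the quantities in (13).

**Result 3.** *If $s\le s_0$ and $r<0$, every solution of (12) decays to zero. Moreover*

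$$
s_0\le s_c\le\frac3{\sqrt8}\,s_0,\qquad s_0=(1+o(1))\,s_3,\qquad\sqrt2\,d\le s_3\le\sqrt{15}\,d. \tag{14}
$$

*In particular $s_c\asymp d(L)$, so $s_c$ has the orders of magnitude given in Results 1 and 2.*

If $s\le s_0$, then $s\langle w^3\rangle\le2a\|w\|_4^2\le a^2+\langle w^4\rangle$. Multiplying (12) by $w$ and averaging gives $d(b^2)/dt\le2rb^2$, which proves the decay.

If $s>3s_0/\sqrt8$, choose $w$ with $s>3I(w)/\sqrt8$. At $r=0$ the quadratic $E(\tau w)/\tau^2$ in $\tau$ has positive discriminant, so $\min E<0$. This remains true for small negative $r$. The energy is coercive and weakly lower semicontinuous on $H^2$, and its minimiser is then a nonzero steady state.

Next, (13) gives $\langle w_T^4\rangle\ge36A_1^2A_2^2$ and $a_T\ge\sqrt2\mu_3A_3$. By symmetry in the indices, $I(w_T)\ge\sqrt2\max\mu_j\ge\sqrt2\,d$. Equal amplitudes and zero phases give $I(w_T)=\sqrt{15}\,\Delta(T)$. For equal detunings this value reproduces the saddle–node of the amplitude equations in [1].

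Clearly $s_0\le s_3$. For the reverse inequality, take any $w$ with $I(w)\le2s_3$. Since $\langle w^3\rangle\le b\|w\|_4^2$, it follows that $a\lesssim db=o(b/L)$. Apply Lemmas 2 and 3 with $\delta=d/\theta$, using $\langle w_T^3\rangle\le2a\|w_T\|_4^2/s_3$ and $b\le\|w\|_4$. This gives

$$
\langle w^3\rangle\le\big(1+O(\theta)+o(1)\big)\frac{2a\|w\|_4^2}{s_3}.
$$

As $\theta$ is arbitrary, (14) follows.

The order of the threshold carries over to the Neumann conditions $\partial_nw=\partial_n\nabla^2w=0$, for which $s_c\asymp d(2L)$. The lower bound follows by reflecting $w$ into the doubled periodic box. For the upper bound, take $w=\sum e^{i\mathbf k\cdot\mathbf x}$ over the best triad of that box and its images under reflection in the axes. This has at most twelve modes, with $\langle w^3\rangle\ge1$ and $a\lesssim d(2L)$.

### 3.3 Selection of a single hexagonal pattern

Returning to periodic conditions, the next result identifies the pattern that appears above the threshold.

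**Result 4.** *Suppose that $5d\le s=o(1/L)$ and $-s^2/100\le r\le0$. If $E(w)\le\min E+o(s^4)$, there is a triad $T$ such that*

$$
\|w-w_T\|_4=o(s),\qquad A_j\asymp s,\qquad\mu_j\lesssim s,\qquad\cos(\phi_1+\phi_2+\phi_3)\to1,
$$

*and $E(w_T)=\min E+o(s^4)$.*

The best triad, with all amplitudes equal to $A=s/10$ and zero phases, has

$$
E=3(d^2-r)A^2-4sA^3+\tfrac{45}2A^4\le-s^4/4000 .
$$

Hence $E(w)\le-s^4/5000$ for large $L$. Together with $\Lambda\ge0$ and $\langle w^3\rangle\le b\|w\|_4^2\le\|w\|_4^3$, this implies

$$
b\asymp\|w\|_4\asymp s,\qquad\langle w^3\rangle\asymp s^3,\qquad\Lambda(w)\lesssim s^4,\qquad a\lesssim s^2 .
$$

Lemmas 2 and 3 therefore apply with $\delta=s/\theta$. Put

$$
J(w)=\frac s3\langle w^3\rangle-\Lambda(w)=\frac14\langle w^4\rangle-E(w),\qquad x_T=\frac{\|w_T\|_4}{\|w\|_4}.
$$

Then $J(w)\asymp s^4$, and Lemma 3 gives $\sum x_T^2\le1+o(1)$.

The function $w_T/x_T$ has the same fourth moment as $w$, and its energy is at least $\min E$. Hence $J(w_T/x_T)\le J(w)+o(s^4)$. Also

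$$
x_T^3J(w_T/x_T)=J(w_T)+(1-x_T)\Lambda(w_T)\ge J(w_T)-o(s^4).
$$

It follows that $J(w_T)\le x_T^3J(w)+o(s^4)$. Since $\sum\Lambda(w_T)\le\Lambda(w)$, Lemma 2 now gives

$$
J(w)\le\sum_{\mathcal T}J(w_T)+O(\theta s^4)+o(s^4)\le J(w)\sum_{\mathcal T}x_T^3+O(\theta s^4)+o(s^4).
$$

So $\sum x_T^3\ge1-O(\theta)-o(1)$. Comparison with the bound on $\sum x_T^2$ shows that one triad has $x_T\ge1-O(\theta)-o(1)$.

For this triad write $v=w-w_T$. The pointwise inequality

$$
w^4\ge w_T^4+4w_T^3v+\tfrac13v^4
$$

holds because the difference is $6v^2(w_T+v/3)^2$. The wavevectors of $w_T^3$ other than the $\pm\mathbf k_j$ have $\mu\ge1/2$, so the coefficients of $v$ there are at most $2a$. Hence $\langle w_T^3v\rangle=O(s^5)$, and $\langle v^4\rangle\le(O(\theta)+o(1))s^4$. Letting $\theta\to0$ slowly gives $\|v\|_4=o(s)$.

Consequently $\langle w_T^3\rangle\asymp s^3$, which forces all three amplitudes to be of order $s$. Then $\mu_j\le a/A_j\lesssim s$. Since $\Lambda(w_T)\le\Lambda(w)$, also $E(w_T)\le E(w)+o(s^4)$. Finally, the cosine in (13) tends to 1, as otherwise a change of phase would lower the energy by an amount of order $s^4$. This proves Result 4.

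The energy decreases with time. A solution started from the three-mode pattern of least energy therefore remains within $o(s)$ of a three-mode hexagonal pattern for all time. The same is true after any disturbance that raises the energy by $o(s^4)$, whichever modes of the box it involves.

## 4 Conclusions

The absence of regular hexagons from boxes of rational aspect ratio has been made quantitative. The best triad has detuning between constant multiples of $L^{-2}$ and $L^{-6/5}$. The order $L^{-2}$, which the spacing of individual wavenumbers suggests, occurs only for exceptional box sizes. In a typical box the order is $L^{-4/3}(\log L)^{1/6}$, in the sense of (5).

The same quantity controls the Swift–Hohenberg equation. Below onset, all patterns decay if $s$ is less than $(\sqrt2-o(1))d$. Once $s$ reaches $5d$, and while $s=o(1/L)$, the state of least energy just below onset is a single irregular hexagonal pattern. In this regime the three-mode description of [1], minimised over triads, gives the ground state of the full equation to leading order.

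Several questions remain. The exponent $6/5$ is not known to be optimal, and it comes from the analogue of the classical bound for gaps between sums of two squares. Result 4 does not cover $r>0$, where rolls compete, or values of $s$ comparable with or larger than $1/L$, where triads can share modes. The arguments of section 3 also rely on the gradient structure, so their extension to convection will need other methods.
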